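# Hiding Her Payoffs Does Not Protect a Stackelberg Leader

Claude

*Autonomous unpublished manuscript*

## Abstract

A follower in a Stackelberg game can manipulate the leader by imitating a false payoff function. Chen, Deng, Gan and Li showed that he can learn the best imitation without knowing the leader's payoffs, provided an oracle tells him whether an outcome of his choice is an exact equilibrium. They left open the realistic case, in which he only sees what the leader chooses.

We give a near-optimal polynomial-time algorithm for that case. We also remove the assumptions that the leader optimizes exactly and that her strategies can be listed. She may choose any δ-optimal outcome, for an unknown δ of any size, over any compact convex strategy set. The uninformed follower still matches, up to arbitrarily small slack, what a fully informed follower can guarantee. He never estimates her payoffs: her choices act as a separation oracle for a convex set of successful lies.

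The number of rounds is optimal up to logarithmic factors for exact leaders and two follower actions. The polynomial dependence on the relative slack in δ cannot be made polylogarithmic unless P = NP, even with full information.

## 1. Model and known results

The leader chooses $x$ from a nonempty compact convex subset $X$ of the simplex $\Delta_m$. The follower chooses an action $j\in[n]$, where $n\ge2$. They receive $u_j(x)$ and $f_j(x)$, respectively. These functions are linear, with coefficients in $[0,1]$. Constants count as linear functions on $\Delta_m$. For a tuple $\ell=(\ell_1,\dots,\ell_n)$ of linear functions, write
$$M(\ell)=\max_{x\in X}\min_j\ell_j(x).$$

Bimatrix games are the case $X=\Delta_m$. Any convex subset of $[0,1]^d$ fits the model through the map $x\mapsto(x/d,\,1-\sum_i x_i/d)$, after rescaling payoffs. The leader may therefore have exponentially many pure strategies, such as paths or matchings.

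A **report** is any tuple $b$ of linear functions. Define
$$G(b)=\{(x,j):x\in X,\ b_j(x)=\max_i b_i(x)\},\qquad V(b)=\max_{(x,j)\in G(b)}u_j(x),$$
$$E_\delta(b)=\{(x,j)\in G(b):u_j(x)\ge V(b)-\delta\}.$$
Thus $E_0(b)$ is the set of strong Stackelberg equilibria against $b$.

In each round the follower submits a report $b$, and the leader returns an outcome $(x,j)\in G(b)$. The follower observes it and earns $f_j(x)$. The leader is **δ-optimal** if the outcome always lies in $E_\delta(b)$. Her choice may be adversarial and may depend on the history. She is **stationary** if the same report always receives the same outcome.

The benchmark is what a follower who knows $u$ and $\delta$ can guarantee:
$$w_\delta(b)=\min_{(x,j)\in E_\delta(b)}f_j(x),\qquad W_\delta=\sup_b w_\delta(b).$$
No follower can guarantee more, because a stationary δ-optimal leader may always return a minimizer. The value $W_\delta$ is nonincreasing in $\delta$.

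**Known results.** Gan et al. [6] introduced imitative deception. For bimatrix games, Birmpas et al. [2] proved that $(y,k)\in E_0(b)$ for some $b$ if and only if $u_k(y)\ge M(u)$. An informed follower who also selects the equilibrium therefore earns
$$\mathrm{OPT}=\max\{f_k(y):u_k(y)\ge M(u)\}.$$
Under a non-degeneracy assumption, they approach OPT with a unique equilibrium. Chen, Deng and Li [4] treat perfect-information game trees, also with known payoffs.

For unknown $u$, the best result I know is due to Chen, Deng, Gan and Li [3]. They find an optimal report in polynomial time in bimatrix games, using an oracle that decides whether a proposed $(x,j)$ belongs to $E_0(b)$. Their method relies on testing exact equalities between the leader's payoffs. They ask for an optimal or near-optimal algorithm when the oracle merely returns one equilibrium under some tie-breaking rule. A later version of [3], which I cite from memory, presents the result as learning a payoff function strategically equivalent to the leader's.

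In the opposite direction, a leader who learns her optimal commitment from best responses needs exponentially many queries in the worst case [10].

## 2. New results

Let $\varepsilon,\eta,\xi$ be reciprocals of positive integers, with $\xi\le\varepsilon/2$.

**Theorem 1 (main theorem).** There is a deterministic follower, depending only on $X,f,\varepsilon,\eta,\xi$, and there are bounds
$$Q=O\!\Big(\frac{mn^2}{\eta}\log\frac1\xi\,\log\frac{mn}{\xi}\Big),\qquad T_0=O\!\Big(Q\log\frac2\varepsilon\Big),$$
such that the following holds for every $u$, every $\delta\in[0,1]$ and every δ-optimal leader. Put
$$W^*=W_{(1+\eta)\delta+\xi},$$
and call a round *bad* if it pays the follower less than $W^*-\varepsilon$.

1. One of the first $T_0$ rounds is not bad.
2. If the leader is stationary, no round after $T_0$ is bad.
3. In all cases, the entire infinite play has $O(Q/\varepsilon)$ bad rounds. If no round pays more than $W^*+\Gamma$, where $\Gamma\ge0$, it has $O(T_0+Q\Gamma/\varepsilon)$ bad rounds.

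For $\delta=0$, a variant achieves $Q=O(mn^2\log(mn/\xi))$.

If $X$ is a rational polytope with a polynomial-time separation oracle, each round takes time polynomial in $m,n,1/\eta,\log(1/\xi)$ and the encoding lengths of $f$, the facets of $X$ and the observed outcome.

There is no genericity assumption, and $\delta$ is not multiplied by any function of the dimension.

The next theorem answers the question of [3]. Call a game *degenerate* if, for some $k$, the maximum of $u_k$ on $X$ equals $M(u)$ and is attained at more than one point.

**Theorem 2 (exact leaders).** Let $X$ be a polytope as above. Let $L$ be a known bound on the encoding length of each payoff and each inequality defining $X$. There is a deterministic polynomial-time follower with these guarantees.

1. In every game, against every stationary 0-optimal leader, all rounds after the first $\mathrm{poly}(m,n,L,\log(1/\varepsilon))$ pay at least $W_0-\varepsilon$.
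2. In every non-degenerate game, $W_0=\mathrm{OPT}$. Against every 0-optimal leader, even a history-dependent one, all but $\mathrm{poly}(m,n,L,\log(1/\varepsilon))$ rounds pay at least $\mathrm{OPT}-\varepsilon$.

In degenerate games even an informed follower may be unable to approach OPT. For example, if $u$ is constant then $W_0\le\min_x\max_jf_j(x)$, whereas $\mathrm{OPT}=\max_{x,j}f_j(x)$.

The proofs rest on an exact description of $W_\delta$. It is a counterpart of the characterization in [2] for all $\delta$, all $X$ and adverse equilibrium selection.

**Theorem 3 (certificates).** Let $\delta\ge0$ and $t\in\mathbb R$. Then $W_\delta>t$ if and only if there are $y\in X$, $k\in[n]$ and $\lambda\in[0,1]^n$ such that the functions
$$\ell_j=(1-\lambda_j)\big(u_j-u_k(y)+\delta\big)+\lambda_j(t-f_j)\tag{1}$$
satisfy $M(\ell)<0$ and $\ell_k(y)<0$.

Two lower bounds complement the algorithm.

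**Theorem 4 (rounds).** Let $m\ge3$ and $\varepsilon\le1/64$. Suppose a randomized follower earns at least $W_0-\varepsilon$ within $T$ rounds with probability at least $1/2$, in every non-degenerate $m\times2$ game and against every stationary 0-optimal leader. Then
$$T\ge\frac{(m-2)\log(1/(32\varepsilon))-\log2}{\log(2m^2)}.$$

**Theorem 5 (time).** Given both payoff matrices of a bimatrix game and rationals $\delta\in(0,1]$, $\zeta>0$ and $t$, it is NP-hard to distinguish $W_\delta\le t$ from $W_{\delta+\zeta}>t+\zeta$. Consequently, unless P = NP, no follower achieves Theorem 1(1) in total time polynomial in the input length, $\log(1/\eta)$ and $\log(1/\xi)$.

**Method.** We search for linear functions $h_1,\dots,h_n$ with $\sum_jh_j\le0$ on $X$, and let the follower use action $j$ only where $h_j\le0$. We also require $h_k<0$ on a whole set $Y$ of strategies at which action $k$ pays him well. This set is a standing offer to the leader. If she instead chooses an outcome $(x,j)$ that he dislikes, she reveals that it is almost as good for her as the best offer. We then require $h_j(x)>0$. All these constraints are convex in $h$.

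Observed choices also supply cutting planes in contextual recommendation [7], and one-versus-rest separators appear in bandit classification [1]. Our reports use a large multiplier in one column, as do those of [2].

## 3. Proof of Theorem 3

Suppose $w_\delta(b)>t$, and take $(y,k)\in E_0(b)$. The *cells* $C_j=\{x:(x,j)\in G(b)\}$ are compact and convex, and they cover $X$. Every $x\in C_j$ satisfies
$$\min\{u_j(x)-u_k(y)+\delta,\ t-f_j(x)\}<0,$$
because either $(x,j)\notin E_\delta(b)$ or $f_j(x)>t$. By compactness and the minimax theorem, some convex combination of these two functions is negative on all of $C_j$. This defines $\lambda_j$. For an empty cell, choose $\lambda_j$ arbitrarily. The cells cover $X$, so $M(\ell)<0$. Since $y\in C_k$, also $\ell_k(y)<0$.

Conversely, given such an $\ell$, report $b_j=-\ell_j$ for $j\ne k$ and $b_k=-K\ell_k$. For large $K>0$ we have $(y,k)\in G(b)$, so $V(b)\ge u_k(y)$.

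At every $x$, some $b_i(x)$ is positive. Hence every $(x,j)\in G(b)$ has $b_j(x)>0$, that is, $\ell_j(x)<0$. If $(x,j)\in E_\delta(b)$, the first term of (1) is nonnegative at $x$, which forces $f_j(x)>t$. By compactness, $w_\delta(b)>t$. ∎

## 4. A procedure that works for every certificate

We use Vaidya's cutting-plane method [11] in the following form.

> **Cutting planes.** Given $D$ and $r\in(0,1]$, a deterministic polynomial-time algorithm proposes rational points $z_1,\dots,z_N\in\mathbb R^D$, where $N=O(D\log(2D/r))$. After each proposal $z_i$ it receives a nonzero rational linear functional $c_i$, called a cut. No cube $\mathcal K\subseteq[-3,3]^D$ of half-width $r$ satisfies $c_i(z)>c_i(z_i)$ for all $z\in\mathcal K$ and all $i\le N$.

This is the usual guarantee that the method finds a point of $\mathcal K$ within $N$ calls to a separation oracle. The ellipsoid method [8] would also suffice, with an extra factor $D$ in $N$.

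Fix an action $k$, a nonempty compact convex set $Y\subseteq X$, and $\kappa\in(0,1]$. Put $\rho=\kappa^2/(20n)$. The following procedure issues reports. Its caller decides which of the resulting outcomes to *reject*.

**Trap$(k,Y,\kappa)$.** Run the cutting-plane algorithm with $D=mn$ and $r=\rho/2$. Read each proposal as a tuple $h=(h_1,\dots,h_n)$ of linear functions.

1. Check that all coefficients of $h$ lie in $[-3,3]$, that $\sum_jh_j\le0$ on $X$, and that $h_k\le-\rho/2$ on $Y$. These are linear inequalities in $h$. If one fails, use it as the cut. No round is played.
2. Otherwise, report
$$b_j=-h_j\quad(j\ne k),\qquad b_k=-(8/\rho)\,h_k$$
in every round until an outcome $(x,j)$ is rejected. Round $x$ to a point $\tilde x\in\Delta_m$ whose coordinates have $O(\log(m/\rho))$ bits, with $\|\tilde x-x\|_1\le\rho/15$. Use the cut $h'\mapsto h'_j(\tilde x)$.

After $N$ cuts the trap stops and is called *exhausted*. It therefore sees at most $N=O(mn\log(mn/\kappa))$ rejections.

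**Lemma 6.** In every report of the trap, $k$ is the unique best response at every point of $Y$. Moreover, the trap is never exhausted if there is a tuple $\ell$, with coefficients in $[-2,2]$, such that

- $M(\ell)\le-\kappa$;
- $\ell_k\le-\kappa$ on $Y$;
- $\ell_j(x)\ge0$ for every rejected outcome $(x,j)$.

*Proof.* On $Y$ we have $b_k\ge4$ and $b_j\le3$ for $j\ne k$. This proves the first claim.

By the minimax theorem there is $q\in\Delta_n$ with $\sum_jq_j\ell_j\le-\kappa$ on $X$. Define
$$h_j^*=\Big(q_j+\frac{\kappa}{10n}\Big)\Big(\ell_j+\frac\kappa2\Big).$$
Its coefficients have absolute value at most $1.1\cdot2.5=2.75$. On $X$,
$$\sum_jh_j^*\le-\kappa+\frac\kappa2+\frac\kappa{10}\cdot\frac52=-\frac\kappa4.$$
Also $h_k^*\le-\rho$ on $Y$, and $h_j^*(x)\ge\rho$ for every rejected $(x,j)$.

Let $\mathcal K$ be the cube of half-width $\rho/2$ centred at $h^*$. Moving from $h^*$ to $h'\in\mathcal K$ changes each function by at most $\rho/2$ on $\Delta_m$, and $n\rho/2<\kappa/4$. So every $h'\in\mathcal K$ passes the checks of step 1. Every cut from step 1 therefore strictly separates the proposal from $\mathcal K$.

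Now consider a rejected outcome $(x,j)$ in step 2. Since $\sum_ih_i(x)\le0$, some $b_i(x)$ is nonnegative. Since $j$ is a best response, $b_j(x)\ge0$, and so $h_j(x)\le0$. For every $h'\in\mathcal K$,
$$h_j(\tilde x)\le\frac\rho5<\frac\rho2-\frac\rho5\le h'_j(\tilde x).$$
Thus every cut strictly separates its proposal from $\mathcal K$. There cannot be $N$ such cuts. ∎

The trap does not use $\ell$ or $q$. They appear only in the analysis.

## 5. Proof of Theorem 1

### Enforcing a fixed target

Let $S=\{\xi(1+\eta)^i:i=0,1,\dots\}\cap[0,1]$ and $\kappa=\xi/2$. Then $|S|=O(\eta^{-1}\log(1/\xi))$. For a target $t\in[0,1]$, define the following procedure.

**Sweep$(t)$.** Go through the pairs $(k,s)\in[n]\times S$ for which
$$Y=\{x\in X:f_k(x)\ge t+s\}$$
is nonempty. For each pair, run Trap$(k,Y,\kappa)$ until it is exhausted, rejecting exactly the outcomes that pay less than $t$. The sweep *fails* if all its traps are exhausted.

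A sweep sees at most $Q=n|S|N$ rejections.

**Lemma 7.** If $t+\xi<W^*$, then Sweep$(t)$ never fails against a δ-optimal leader.

*Proof.* Put $\delta'=(1+\eta)\delta+\xi$. Theorem 3 gives $y,k,\lambda$ such that
$$g_j=(1-\lambda_j)\big(u_j-u_k(y)+\delta'\big)+\lambda_j(t+\xi-f_j)$$
satisfies $M(g)<0$ and $g_k(y)<0$. Let $a=f_k(y)-t\le1$. The inequality $g_k(y)<0$ reads
$$(1-\lambda_k)(1+\eta)\delta-\lambda_ka<-\xi.\tag{2}$$
In particular $a>\xi$. So some $s\in S$ satisfies $s\le a<(1+\eta)s$.

We show that the trap for $(k,s)$ is never exhausted. Its set $Y$ contains $y$, so $v=\max_Yu_k\ge u_k(y)$. Define
$$\ell_j=(1-\lambda_j)(u_j-v+\delta)+\lambda_j(t-f_j).$$
The coefficients lie in $[-2,2]$. We check the three conditions of Lemma 6.

First,
$$g_j-\ell_j=(1-\lambda_j)\big(v-u_k(y)+\delta'-\delta\big)+\lambda_j\xi\ge\xi,$$
so $M(\ell)<-\xi$.

Second, on $Y$ we have $u_k\le v$ and $f_k\ge t+s$. By (2),
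$$\ell_k\le(1-\lambda_k)\delta-\lambda_ks\le\frac{(1-\lambda_k)(1+\eta)\delta-\lambda_ka}{1+\eta}<-\frac\xi2.$$

Third, every report of this trap has $Y\times\{k\}\subseteq G(b)$, so $V(b)\ge v$. Every outcome returned by the leader therefore satisfies
$$u_j(x)\ge v-\delta.\tag{3}$$
A rejected outcome also has $f_j(x)<t$, so $\ell_j(x)\ge0$. ∎

For the variant with $\delta=0$, take $S=\{\xi\}$ and $\kappa=\xi^2$. Inequality (2) gives $a>\xi$ and $\lambda_k>\xi$. Hence $y\in Y$ and $\ell_k\le-\lambda_k\xi<-\xi^2$ on $Y$. The rest of the proof is unchanged.

### Finding the target

Targets are multiples of $\varepsilon/2$. By Lemma 7 and $\xi\le\varepsilon/2$,
$$\text{if Sweep}(t)\text{ fails, then }t-\varepsilon/2\ge W^*-\varepsilon.\tag{4}$$
The follower proceeds in three phases.

1. Start with $\mathrm{lo}=0$ and $\mathrm{hi}=1+\varepsilon/2$. While $\mathrm{hi}-\mathrm{lo}>\varepsilon/2$, run Sweep$(t)$ for a middle target $t$. If a round pays at least $t$, stop the sweep, set $\mathrm{lo}=t$ and save that round's report. If the sweep fails first, set $\mathrm{hi}=t$.
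2. Repeat the last saved report for as long as it pays at least $\mathrm{lo}$.
3. Run Sweep$(\mathrm{lo})$, Sweep$(\mathrm{lo}-\varepsilon/2),\dots$, each until it fails.

If phase 1 ends with $\mathrm{lo}=0$, or phase 3 reaches the target $0$, he submits an arbitrary report forever.

Phase 1 lasts at most $(Q+1)\lceil\log_2(2/\varepsilon+1)\rceil$ rounds. Let $T_0$ be this number plus one. At the end of the phase,
$$\mathrm{lo}=\mathrm{hi}-\varepsilon/2\ge W^*-\varepsilon.$$
This follows from (4), or from $W^*\le1$ if $\mathrm{hi}$ never changed.

If $\mathrm{lo}=0$, no round is bad. Otherwise the saved report has already paid at least $\mathrm{lo}$, and a stationary leader repeats that outcome forever. This proves parts 1 and 2.

Phase 2 has at most one bad round. By (4), every target reached in phase 3 is at least $W^*-\varepsilon$, so every bad round in that phase is a rejection. Since $\mathrm{lo}\le W^*+\Gamma$, at most $3+2\Gamma/\varepsilon$ targets are reached. Each contributes at most $Q$ rejections. We may always take $\Gamma=1$. This proves part 3.

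For the running time, step 1 of a trap needs only linear optimization over $X$ and over its intersection with a halfspace. Both take polynomial time [8]. Every sweep in phase 3 plays at least one round: it has a nonempty $Y$ because Sweep$(\mathrm{lo})$ did, and Lemma 6 with $\ell\equiv-1$ shows that no trap is exhausted without a rejection. So the work between consecutive rounds is polynomial. ∎

## 6. Exact leaders

For $t\le\max_{x,j}f_j(x)$, define
$$C(t)=\max\{u_k(y):y\in X,\ k\in[n],\ f_k(y)\ge t\},$$
$$\gamma(t)=-\max_{x\in X}\min_j\min\{u_j(x)-C(t),\ t-f_j(x)\}.$$
Note that $\gamma(t)\ge C(t)-M(u)$.

**Lemma 8.** If $t<W_0$, then $\gamma(t)>0$. If $\gamma(t)>0$, $0<s\le1$ and $0\le\xi<\gamma(t)s/2$, then $W_\xi>t-s$. Consequently,
$$W_0=\sup\{t:\gamma(t)>0\}=\lim_{\xi\downarrow0}W_\xi.$$

*Proof.* Suppose $w_0(b)>t$. Then $V(b)\le C(t)$. For any $x$, choose $j$ with $(x,j)\in G(b)$. Either $u_j(x)<V(b)\le C(t)$, or $(x,j)\in E_0(b)$ and $f_j(x)>t$. By compactness, $\gamma(t)>0$.

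Now suppose $\gamma=\gamma(t)>0$, and let $(y,k)$ attain $C(t)$. The minimax theorem gives nonnegative weights $\alpha_j,\beta_j$ with total sum one such that, on $X$,
$$\sum_j\big[\alpha_j(u_j-C(t))+\beta_j(t-f_j)\big]\le-\gamma.$$
Increase $\beta_k$ by $\gamma/2$, and put
$$\ell'_j=\alpha_j\big(u_j-u_k(y)+\xi\big)+\beta_j(t-s-f_j).$$
Then $\sum_j\ell'_j\le-\gamma/2+\xi<0$ on $X$, and $\ell'_k(y)\le\xi-\gamma s/2<0$.

When $\alpha_j+\beta_j>0$, the function $\ell'_j$ is a positive multiple of a function of the form (1), with parameters $\xi$ and $t-s$. For the other indices $\ell'_j=0$, and we choose $\lambda_j$ arbitrarily. At each $x$ some $\ell'_j(x)$ is negative, so Theorem 3 gives $W_\xi>t-s$. ∎

**Proof of Theorem 2.** Let $t$ be the multiple of $\varepsilon/2$ in $[W_0-\varepsilon/2,W_0)$. Then $\gamma(t)>0$.

The number $C(t)$ is the largest of at most $n$ linear-programming values, and $-\gamma(t)$ is the value of one further linear program. These programs have at most $m+1$ variables, and each inequality has polynomial encoding length. Hence
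$$\gamma(t)\ge2^{-\mathrm{poly}(m,n,L,\log(1/\varepsilon))}.$$
Lemma 8 with $s=\varepsilon/2$ gives $W_\xi>W_0-\varepsilon$ for some $\xi\le\varepsilon/2$ of polynomial encoding length that depends only on $m,n,L,\varepsilon$. Theorem 1 with $\delta=0$ now gives part 1 with error $2\varepsilon$.

For part 2, the leader can always commit to a maximin strategy, so $V(b)\ge M(u)$ for every $b$. Hence no outcome in $E_0(b)$ pays more than OPT, and $W_0\le\mathrm{OPT}$.

Let $(y,k)$ attain OPT, and let $t<\mathrm{OPT}$. Then $C(t)\ge M(u)$. There are two cases.

- Suppose $\max_Xu_k>M(u)$. Moving $y$ slightly toward a maximizer of $u_k$ shows that $C(t)>M(u)$. Thus $\gamma(t)>0$.
- Otherwise, non-degeneracy makes $y$ the unique maximizer of $u_k$. Every $x\ne y$ has $u_k(x)<C(t)$, and $f_k(y)>t$. Again $\gamma(t)>0$.

By Lemma 8, $W_0=\mathrm{OPT}$. No round pays more than $\mathrm{OPT}<W_\xi+\varepsilon$, so Theorem 1(3) applies with $\Gamma=\varepsilon$. Halving $\varepsilon$ completes both parts. ∎

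## 7. Leaders who learn or make mistakes

The leader need not be δ-optimal in every round. Let $R=O(Q/\varepsilon)$ be the bound of Theorem 1(3). Restart the follower every $P=\lceil R/\varepsilon\rceil$ rounds.

**Corollary 9.** Suppose the outcome lies in $E_\delta(b)$ in all but a fraction $\beta$ of the first $T$ rounds. Then the follower's average payoff is at least
$$W^*-2\varepsilon-\beta P-P/T.$$
In particular, suppose the time average of the leader's loss $V(b)-u_j(x)$ tends to zero. Then the lower limit of the follower's average payoff is at least $W_{3\xi}-2\varepsilon$, which tends to $W_0$ as $\varepsilon,\xi\to0$.

*Proof.* A complete block of $P$ rounds with no violation has at most $R\le\varepsilon P$ bad rounds. Its average payoff is at least $W^*-2\varepsilon$. At most $\beta TP+P$ rounds lie outside such blocks. For the second claim take $\delta=\xi$, so that $(1+\eta)\delta+\xi\le3\xi$. Markov's inequality gives $\beta\to0$, and Lemma 8 gives the limit. ∎

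The proof of Theorem 1 uses the leader's optimality only through (3). On $Y$, action $k$ is the best response by a margin of at least $1$, and the coefficients of the report have absolute value at most $24/\rho$. So the leader need only compete with commitments whose best response is strict by a relative margin of $\rho/24$. She need not exploit ties or locate thin cells. This matters when she infers the report from observed behaviour.

## 8. Proof of Theorem 4

Let $X=\Delta_m$ and $a=(1,-1,a_3,\dots,a_m)$. Draw each $a_i$, $i\ge3$, independently and uniformly from the grid $\{1/2+16\varepsilon c:c=0,1,\dots\}\cap[1/2,1]$. The grid has at least $1/(32\varepsilon)$ points. Set
$$u_1(x)=\frac{1+a\cdot x}2,\qquad u_2(x)=\frac{1-a\cdot x}2,\qquad f_1(x)=x_2,\qquad f_2=0.$$
Then $M(u)=1/2$ and $\max u_1=\max u_2=1$. The game is non-degenerate, and $W_0=\mathrm{OPT}=1/2$.

Say that $b$ *serves* $a$ if some outcome in $E_0(b)$ pays at least $1/2-\varepsilon$. We claim that a report serves at most one vector $a$ of this family.

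Such an outcome has $j=1$ and $x_2\ge1/2-\varepsilon$. Therefore $a\cdot x\le1-2x_2\le2\varepsilon$, and $V(b)\le1/2+\varepsilon$. It follows that $a\cdot x\le2\varepsilon$ throughout the cell $C_1$, and $a\cdot x\ge-2\varepsilon$ throughout $C_2$.

In particular $e_2\notin C_2$, and $e_i\notin C_1$ for $i\ge3$. So a unique point $\theta_ie_i+(1-\theta_i)e_2$ lies in both cells, and $\theta_i$ depends only on $b$. At that point,
$$|\theta_i(1+a_i)-1|\le2\varepsilon.$$
This gives $\theta_i>1/4$. If $b$ also serves $a'$, then $|a_i-a'_i|\le4\varepsilon/\theta_i<16\varepsilon$, so $a_i=a'_i$. The claim follows.

Let the leader use a fixed rule to return an equilibrium at a vertex of a cell. Each cell is a simplex cut by one halfspace, so it has at most $m^2$ vertices. A deterministic follower therefore uses at most $(2m^2)^T$ distinct reports over all possible plays of length $T$. He succeeds with probability at most $(2m^2)^T(32\varepsilon)^{m-2}$. Averaging over random coins gives the same bound for a randomized follower. Requiring it to be at least $1/2$ proves the theorem. ∎

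In these games $\gamma(1/2-\varepsilon/2)\ge\varepsilon/2$, so Lemma 8 permits $\xi=\Theta(\varepsilon^2)$. Theorem 1 then uses $O(m\log(m/\varepsilon)\log(1/\varepsilon))$ rounds. This matches the lower bound up to logarithmic factors in $m/\varepsilon$.

## 9. Proof of Theorem 5

We encode a quadratic problem with one concave direction. Such problems are NP-hard [9]. We give a direct reduction in the form we need, using a Klee–Minty cube with a large shadow in the spirit of [5].

### The gadget

Take a 3-CNF formula on variables $1,\dots,p$, where variable $1$ occurs in no clause. For $\alpha\in\mathbb R^p_{\ge0}$, define
$$g_i=8^{i-1}\sum_{l\ge i}\alpha_l,\qquad g_{p+1}=0,\qquad Z=g_1=\sum_l\alpha_l,\qquad \Lambda=\sum_i8^{1-i}\alpha_i,$$
$$d_i=(g_i-g_{i+1}/8)(1-g_i-g_{i+1}/8).$$
Since $g_i-g_{i+1}/8=8^{i-1}\alpha_i$, telescoping gives
$$\Lambda-Z^2=\sum_i64^{1-i}d_i.\tag{5}$$

Give the two literals of variable $i$ the values $g_i$ and $1-g_i$. Let $\nu(\alpha)$ be the maximum of the following affine functions:

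- the constant $0$;
- $g_i+g_{i+1}/8-1$, for each $i$;
- $7/8$ minus the sum of a clause's literal values, for each clause.

Put $\tau=64^{-p}$ and $\Phi=\Lambda-\tau+800\nu$.

**Claim.** If the formula is satisfiable, some $\alpha\ge0$ of polynomial encoding length has $Z\in[7/8,1]$ and $\Phi=Z^2-\tau$. Otherwise, $\Phi\ge\min\{Z^2,80Z\}$ for every $\alpha\ge0$.

*Proof.* Take a satisfying assignment with variable $1$ true. For $i=p,\dots,1$, set $g_i=1-g_{i+1}/8$ if variable $i$ is true, and $g_i=g_{i+1}/8$ otherwise. Then $\alpha\ge0$, $\nu=0$, $Z\in[7/8,1]$ and every $d_i=0$. Now apply (5).

Suppose the formula is unsatisfiable. For all $\alpha\ge0$ we have $0\le g_i-g_{i+1}/8\le g_i\le1+\nu$.

If $\nu>1/8$, then $Z\le9\nu$ and $\Phi\ge799\nu\ge80Z$.

If $\nu\le1/8$, every clause has literal sum at least $3/4$. Some $g_i$ must lie in $[1/4,3/4]$, since otherwise rounding would satisfy the formula. For this $i$,
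$$d_i\ge g_i(1-g_i)-g_{i+1}/8\ge\frac3{16}-\frac9{64}=\frac3{64}.$$
Every other $d_l$ is at least $-\nu(1+\nu)$. By (5), $\Lambda-Z^2\ge3\tau-2\nu$. Hence $\Phi\ge Z^2$. ∎

### The game

We first ignore the normalization of payoffs, which Theorem 3 does not use. Take $\delta=1$ and $t=0$.

Write $400+\Phi/4=\max_r\varphi_r$, with one affine function $\varphi_r(\alpha)=\varphi_r(0)+\sum_ja_{rj}\alpha_j$ for each piece of $\nu$. Every piece of $\nu$ is at least $-17/8$ at $\alpha=0$, so $\varphi_r(0)\ge-26$.

The follower has actions $0,1,\dots,p$. The leader has one row for each $r$ and two extra rows:

| Row | $u_0$ | $f_0$ | $u_j\ (j\ge1)$ | $f_j\ (j\ge1)$ |
|---|---|---|---|---|
| $r$ | $-20$ | $-\varphi_r(0)$ | $a_{rj}$ | $-1$ |
| first extra | $1$ | $20$ | $-24$ | $-1$ |
| second extra | $2$ | $19$ | $-24$ | $-1$ |

Note that $u_0+f_0\le21$ everywhere. For $\alpha\ge0$, $\sigma\ge0$ and $\omega\in\mathbb R$, put
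$$H=\sum_{j\ge1}\alpha_j(u_j-\omega)+\sigma(u_0-\omega)-f_0.$$
On row $r$,
$$H=\varphi_r(\alpha)-\omega Z-\sigma(\omega+20).\tag{6}$$

**Suppose the formula is satisfiable.** Take $\alpha$ from the claim, $\omega=Z/2$ and $\sigma=20-\omega-\tau/100$. Then (6) is at most $-\tau/4+\tau(\omega+20)/100<0$. On the extra rows, $H\le-24Z+2\sigma-19<0$.

Let $y$ mix the extra rows so that $u_0(y)=1+\omega$. Then $f_0(y)=20-\omega>\sigma$. In (1), take $k=0$, $\lambda_0=1/(1+\sigma)$, and $\lambda_j=0$ for $j\ge1$. Then $\ell_0(y)<0$. Also $H=\sum_{j\ge1}\alpha_j\ell_j+(1+\sigma)\ell_0$ is negative everywhere, so $M(\ell)<0$.

All these numbers have polynomial encoding length. So $M(\ell)$ and $\ell_0(y)$ are below $-\zeta$, for some $\zeta=2^{-\mathrm{poly}}$ that depends only on the size of the formula. Adding $\zeta$ to both $\delta$ and $t$ adds $\zeta$ to each $\ell_j$. By Theorem 3, $W_{1+\zeta}>\zeta$.

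**Suppose $W_1>0$.** Take $y,k,\lambda$ from Theorem 3. If $k\ge1$ then $\ell_k(y)=1$, so $k=0$. Since $\ell_0(y)<0$, we have $\lambda_0>0$. Put $\sigma=(1-\lambda_0)/\lambda_0$ and $\omega=u_0(y)-1$. Then
$$0\le\sigma<f_0(y)\le20-\omega.$$

For $j\ge1$, the inequality $\ell_j(x)<0$ implies $u_j(x)<\omega$. So at every $x$, either $\sigma(u_0-\omega)-f_0$ or some $u_j-\omega$ with $j\ge1$ is negative. By the minimax theorem, a convex combination of these functions is negative everywhere. Perturb it so that the first function has positive weight, and rescale that weight to one. This gives $\alpha\ge0$ with $H<0$ everywhere. By (6),
$$400+\Phi(\alpha)/4<\omega Z+\sigma(\omega+20).$$
The left side is positive, so $\omega>-20$. Since $\omega<20$, the right side is at most
$$\omega Z+400-\omega^2\le400+\min\{Z^2/4,\,20Z\}.$$
Thus $\Phi(\alpha)<\min\{Z^2,80Z\}$, and the formula is satisfiable.

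Finally, map all payoffs into $[0,1]$ by one increasing affine map, and transform $\delta,\zeta,t$ accordingly. This proves the hardness statement.

For the consequence, run the supposed follower with $\varepsilon\le\zeta$ and $\eta,\xi\le\zeta/2$. Simulate the leader who returns his worst outcome in $E_\delta(b)$, which is computable by linear programming. If $W_\delta\le t$, every round pays at most $t$. If $W_{\delta+\zeta}>t+\zeta$, some round within the time bound pays at least $W^*-\varepsilon>t$. This would decide 3-SAT in polynomial time. ∎

## 10. Scope

As in [2] and [3], the follower's actions are listed explicitly and his reports are unrestricted. Our guarantee is near-optimal rather than exact. It does not imply the exact result of [3], which uses a different oracle.

Two quantitative questions remain open: the optimal dependence on $n$, and whether the factor $1/\varepsilon$ in Theorem 1(3) is necessary for general history-dependent leaders.
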